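\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\s}{\mathtt{s}}

\begin{document}

\title[Symmetric one-dimensional diffusions and the series law]{On symmetric one-dimensional diffusions and the series law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short analytic proof of the theorem of Li and Ying which represents every regular and strongly local Dirichlet form on an interval by at most countably many effective intervals with adapted scale functions. The resistance of such a form obeys the series law. The effective intervals are the classes of points at finite resistance from each other, and the resistance itself is the scale function. The converse follows from one lemma on functions of small energy and an orthogonality argument. We use neither the theory of linear diffusions nor the irreducible case of the theorem. Uniqueness, all boundary behaviours and killing inside are covered.
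\end{abstract}

\maketitle

\tableofcontents

\section{Background and introduction}

A symmetric diffusion on an interval $I$ without killing inside is described by a regular and strongly local Dirichlet form on $L^2(I,m)$; see \cite{CF12,FOT11} for the terminology. If the diffusion can reach every point from every other, its form is $\frac12\int (du/d\s)^2d\s$ for a scale function $\s$. This was shown by Fang, He and Ying \cite{FHY10} and by Fukushima \cite{F10}. Li and Ying \cite[Theorem~2.1]{LY19} settled the general case: the form is a sum of such integrals over at most countably many disjoint intervals, and every such sum with adapted scale functions is regular.

Both directions take considerable work in \cite{LY19}. For necessity one passes to the Hunt process, sorts the points of $I$ into regular points, shunts and traps following It\^o and McKean \cite{IM74}, decides which arrangements symmetry allows, and then applies the irreducible case and a boundary test. For sufficiency one starts from regularity on a single interval and corrects approximating functions near the endpoints, which leads to nine cases in \cite[Lemma~2.9]{LY19}. Both parts also import arguments from \cite{LY16}. We know of no different proof. The later paper \cite{LSY18} quotes the theorem, and \cite{L21} uses the same classification of points and quotes \cite{LY19} for regularity.

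The proof given here rests on two observations. The first is that the intervals and scale functions can be read off from the form. Let $1/R(x,y)$ be the least energy a function must spend on $[x,y]$ to rise from $0$ to $1$. Functions in the domain can be glued at a point, and so $R(x,z)=R(x,y)+R(y,z)$. This gives the intervals and their scale functions, and interpolation along partitions identifies the form. The second observation is that functions living off the intervals, the subject of the nine cases, need not be approximated by hand. Orthogonality takes care of them. From the theory of Dirichlet forms the proof of the theorem takes only three basic facts, (F1)--(F3) below, which hold on any state space.

Several ingredients are borrowed. The variational definition of resistance is standard on networks, fractals and trees \cite{K01,AEW13}, and the electrical picture of effective intervals is mentioned informally in the introduction of \cite{LSY18}. The comparison of an energy with sums over partitions goes back to Hellinger and F.~Riesz \cite{R10}. Recovering a local functional from the minimum values of its Dirichlet problems is a known method in the calculus of variations \cite{BFM98}. The two kinds of test function in Lemma~\ref{ramp}, affine in the scale and of Cantor type, and their use to remove jumps at endpoints, come from \cite{LY16,LY19}.

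In \S\ref{main} we state the theorem. The two directions are proved in \S\ref{proof} and uniqueness in \S\ref{unique}. The version with killing is deduced in \S\ref{kill}.

\subsection*{Notations}
We write $\langle a,b\rangle$, with $-\infty\le a<b\le\infty$, for an interval of $\mathbb R$ that may contain either of its finite endpoints. Topological notions are relative to $I$ unless stated otherwise. For a continuous strictly increasing $\s$, the notation $u\ll\s$ means that $u=g\circ\s$ with $g$ locally absolutely continuous, and then $du/d\s:=g'\circ\s$. We put $\EE(u):=\EE(u,u)$, $\EE_1(u,v):=\EE(u,v)+\int uv\,dm$ and $1/\infty:=0$. For a function $w$ and $\varepsilon>0$,
\[
w_\varepsilon:=w-\big((-\varepsilon)\vee w\wedge\varepsilon\big).
\]

\section{Representation of strongly local Dirichlet forms}

Fix an interval $I=\langle l,r\rangle$ and a Radon measure $m$ on $I$ with full support. For a form $(\EE,\FF)$ on $L^2(I,m)$ put $\CC:=\FF\cap C_c(I)$. A Dirichlet form is \emph{regular} if $\CC$ is $\EE_1$-dense in $\FF$ and uniformly dense in $C_c(I)$. It is \emph{strongly local} if $\EE(u,v)=0$ whenever $u,v\in\FF$ have compact supports and $v$ is constant near the support of $u$.

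\subsection{Main result}\label{main}

Fix a reference point $e_J\in(a,b)$ for each interval $J=\langle a,b\rangle\subset I$. A \emph{scale function} on $J$ is a continuous strictly increasing $\s:J\to\mathbb R$ with $\s(e_J)=0$. Values at endpoints are understood as limits from within $J$. We call $\s$ \emph{adapted} if $|\s(p)|=\infty$ at each endpoint $p$ of $J$ that lies in $I\setminus J$. This restates conditions (A) and (B) of \cite{LY19}.

If $u\ll\s$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(u(y)-u(x))^2\le(\s(y)-\s(x))\int_x^y\Big(\frac{du}{d\s}\Big)^2d\s,\qquad x<y\text{ in }J.
\end{equation}
So if $du/d\s\in L^2(J,d\s)$, then $u$ has a finite limit at each endpoint where $\s$ is finite. For adapted $\s$, let $\FF^{(\s)}$ consist of all $u\in L^2(J,m)$ such that $u\ll\s$, $du/d\s\in L^2(J,d\s)$ and
\begin{equation}\label{BC}
u(p)=0\quad\text{at each endpoint $p\notin J$ with }|\s(p)|<\infty,
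\end{equation}
and put
\[
\EE^{(\s)}(u,v):=\frac12\int_J\frac{du}{d\s}\frac{dv}{d\s}\,d\s .
\]
By adaptedness, an endpoint as in \eqref{BC} is an open end of $I$. In \cite{LY19} the condition $u(p)=0$ is imposed only if $m$ is moreover finite near $p$; these are the cases (L0) and (R0) there. The space is the same, since $u\in L^2(J,m)$ forces $u(p)=0$ when $m$ is infinite near $p$.

\begin{theorem}[Li and Ying]\label{THM}
A form $(\EE,\FF)$ is a regular and strongly local Dirichlet form on $L^2(I,m)$ if and only if
\begin{equation}\label{REP}
\begin{aligned}
&\FF=\Big\{u\in L^2(I,m): u|_{I_n}\in\FF^{(\s_n)}\text{ for all }n,\ \sum_n\EE^{(\s_n)}(u|_{I_n})<\infty\Big\},\\
&\EE(u,v)=\sum_n\EE^{(\s_n)}(u|_{I_n},v|_{I_n})
\end{aligned}
\end{equation}
for an at most countable, possibly empty, family of disjoint intervals $I_n\subset I$ with adapted scale functions $\s_n$. The family $\{(I_n,\s_n)\}$ is unique up to order.
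\end{theorem}

\subsection{Proof of Theorem~\ref{THM}}\label{proof}

Two notions serve in both directions. First, given a family $\{(I_n,\s_n)\}$ as in the theorem and a function $u$ on $I$, put
\[
D(u):=\sum_n\int_{I_n}\Big(\frac{du}{d\s_n}\Big)^2d\s_n
\]
if $u|_{I_n}\ll\s_n$ for all $n$, and $D(u):=\infty$ otherwise. Functions with compact support in $I$ satisfy \eqref{BC} automatically. Hence the form \eqref{REP} has
\begin{equation}\label{CORE}
\CC=\{u\in C_c(I):D(u)<\infty\},\qquad 2\EE(u)=D(u)\quad\text{for }u\in\CC .
\end{equation}

Second, let $u\in C_c(I)$ be supported in $[c,d]\subset I$. Note that $u(c)=0$ unless $c=l$, and $u(d)=0$ unless $d=r$. An \emph{interpolant} of $u$ along a partition $c=x_0<\dots<x_N=d$ is a function $v\in C_c(I)$ that vanishes off $[c,d]$ and lies between $u(x_{i-1})$ and $u(x_i)$ on each cell $[x_{i-1},x_i]$. By uniform continuity, interpolants converge to $u$ uniformly and in $L^2(I,m)$ as the mesh tends to zero.

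\subsubsection{Proof of necessity}\label{nec}

Let $(\EE,\FF)$ be a regular and strongly local Dirichlet form. We use the following standard facts.

\begin{itemize}
\item[(F1)] The space $\CC$ is an algebra. Normal contractions preserve $\CC$ and do not increase $\EE$, and $\EE(w-w_\varepsilon)\to0$ as $\varepsilon\downarrow0$ for $w\in\CC$. If $K$ is compact and $G\supset K$ is open, there is a \emph{cut-off} $\phi\in\CC$ equal to $1$ near $K$ and to $0$ off $G$. See \cite[\S1.4]{FOT11}.
\item[(F2)] If $u_j\in\FF$, $u_j\to u$ in $L^2(I,m)$ and $\liminf\EE(u_j)<\infty$, then $u\in\FF$ and $\EE(u)\le\liminf\EE(u_j)$. This holds for every closed form.
\item[(F3)] Each $u\in\CC$ has an \emph{energy measure} $\mu_u$, the unique positive Radon measure with
\[
\int f\,d\mu_u=2\EE(uf,u)-\EE(u^2,f),\qquad f\in\CC .
\]
For each Borel set $B$, the map $u\mapsto\mu_u(B)^{1/2}$ is a seminorm. By strong locality, $\mu_u(I)=2\EE(u)$, and $\mu_u$ vanishes on any open set where $u$ is constant. See \cite[\S3.2]{FOT11}.
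\end{itemize}

\medskip
\noindent\textbf{Step 1:} Gluing, and the resistance.

\begin{lemma}\label{glue}
Let $u,v\in\CC$.
\begin{itemize}
\item[(1)] If $v-u$ is constant on a relatively compact Borel set $B$, then $\mu_u(B)=\mu_v(B)$. In particular $\mu_u$ has no atoms.
\item[(2)] If $u(x)=v(x)$, then the function equal to $u$ up to $x$ and to $v$ after $x$ belongs to $\CC$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w:=v-u$.

(1) It suffices to show $\mu_w(B)=0$. Subtracting a multiple of a cut-off equal to $1$ near $\overline B$ does not change $\mu_w(B)$, so we may assume $w=0$ on $B$. Then $w_\varepsilon$ vanishes on the open set $\{|w|<\varepsilon\}\supset B$, and
\[
\mu_w(B)=\mu_{w-w_\varepsilon}(B)\le2\EE(w-w_\varepsilon)\to0 .
\]

(2) Let $\chi:=1_{(x,\infty)}$. The support of $w_\varepsilon$ is compact and misses $x$, so $\chi w_\varepsilon=\phi w_\varepsilon\in\CC$ for a suitable cut-off $\phi$. Since $\chi w_\varepsilon$ and $(1-\chi)w_\varepsilon$ have disjoint supports, they are $\EE$-orthogonal. Thus $\EE(\chi w_\varepsilon)\le\EE(w_\varepsilon)\le\EE(w)$, and $\chi w\in\FF$ by (F2). As $w(x)=0$, the function $\chi w$ is continuous, and $u+\chi w\in\CC$.
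\end{proof}

For $x<y$ in $I$ define the \emph{resistance} $R(x,y)$ by
\begin{equation}\label{RES}
\frac1{R(x,y)}:=\inf\big\{\mu_u([x,y]):u\in\CC,\ u(x)=0,\ u(y)=1\big\}.
\end{equation}
The infimum is finite because cut-offs exist, so $0<R(x,y)\le\infty$.

\begin{lemma}\label{key}
For $x_0<\dots<x_N$ in $I$ and real numbers $\alpha_0,\dots,\alpha_N$,
\[
\inf\big\{\mu_v([x_0,x_N]):v\in\CC,\ v(x_i)=\alpha_i\text{ for all }i\big\}
=\sum_{i=1}^N\frac{(\alpha_i-\alpha_{i-1})^2}{R(x_{i-1},x_i)}.
\]
The infimum is unchanged if $v$ is required to lie between $\alpha_{i-1}$ and $\alpha_i$ on each cell $[x_{i-1},x_i]$.
\end{lemma}

\begin{proof}
Let $N=1$, and let $\phi$ be a cut-off equal to $1$ near $[x_0,x_1]$. If $\alpha_0=\alpha_1$, take $v=\alpha_0\phi$. Otherwise the substitution $v=\alpha_0\phi+(\alpha_1-\alpha_0)u$ turns the formula into \eqref{RES}. The function $0\vee u\wedge1$ equals $u$ on $\{0\le u\le1\}$ and is constant on $\{u<0\}$ and on $\{u>1\}$. By Lemma~\ref{glue}(1) it has no more energy on $[x_0,x_1]$ than $u$, which gives the last assertion.

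For general $N$, Lemma~\ref{glue}(1) shows that $\mu_v([x_0,x_N])=\sum_i\mu_v([x_{i-1},x_i])$ and that each term depends only on the restriction of $v$ to its cell. By Lemma~\ref{glue}(2) these restrictions can be chosen independently.
\end{proof}

\noindent\textbf{Step 2:} The intervals and their scale functions.

For $x<y<z$, Lemma~\ref{key} gives
\[
\frac1{R(x,z)}=\inf_{\alpha\in\mathbb R}\Big(\frac{\alpha^2}{R(x,y)}+\frac{(1-\alpha)^2}{R(y,z)}\Big)=\frac1{R(x,y)+R(y,z)},
\]
also when a resistance is infinite. This is the series law
\begin{equation}\label{SER}
R(x,z)=R(x,y)+R(y,z).
\end{equation}
Moreover,
\begin{equation}\label{LIM}
R(x,y)=\lim_{t\uparrow y}R(x,t)=\lim_{t\downarrow x}R(t,y).
\end{equation}
Indeed, by \eqref{SER} the limit $L:=\lim_{t\uparrow y}R(x,t)$ exists and is at most $R(x,y)$. For $u$ as in \eqref{RES}, Lemma~\ref{key} gives $\mu_u([x,y])\ge u(t)^2/R(x,t)\to1/L$, so $R(x,y)\le L$. The other limit is symmetric.

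Call $x<y$ equivalent if $R(x,y)<\infty$. By \eqref{SER} this generates an equivalence relation with no further pairs of distinct points, and its classes are points or intervals. Let $\{I_n\}$ be the classes that are not points. They are disjoint, hence at most countable. By \eqref{SER} there is a unique $\s_n:I_n\to\mathbb R$ vanishing at $e_{I_n}$ such that
\[
\s_n(y)-\s_n(x)=R(x,y),\qquad x<y\text{ in }I_n .
\]
It is strictly increasing since $R>0$, and continuous by \eqref{LIM}. If an endpoint $p$ of $I_n$ lies in $I\setminus I_n$, then by \eqref{LIM} $|\s_n(p)|$ is the resistance between $e_{I_n}$ and $p$, which is infinite. So $\s_n$ is adapted.

\medskip
\noindent\textbf{Step 3:} The given form satisfies \eqref{CORE}.

Let $u\in\CC$. Put $g:=u\circ\s_n^{-1}$ and $M(t):=\mu_u(\{x\in I_n:\s_n(x)\le t\})$. Lemma~\ref{key} with $N=1$ gives
\[
(g(t')-g(t))^2\le(t'-t)\,(M(t')-M(t)),\qquad t<t'\text{ in }\s_n(I_n).
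\]
By the Cauchy--Schwarz inequality, the absolute increments of $g$ over disjoint intervals of total length $\delta$ add up to at most $(\delta\mu_u(I_n))^{1/2}$. So $g$ is absolutely continuous. Dividing by $(t'-t)^2$ gives $(g')^2\le M'$ a.e., whence $\int(g')^2dt\le\mu_u(I_n)$. Summing over $n$, we get $D(u)\le2\EE(u)$.

Conversely, let $u\in C_c(I)$ be supported in $[c,d]\subset I$ and satisfy $D(u)<\infty$. Divide $[c,d]$ into $N$ equal cells. Each cell either has infinite resistance or lies in some $I_n$, where \eqref{CS} applies. Therefore
\[
\sum_{i=1}^N\frac{(u(x_i)-u(x_{i-1}))^2}{R(x_{i-1},x_i)}\le D(u).
\]
Apply Lemma~\ref{key} with $\alpha_i=u(x_i)$, and use Lemma~\ref{glue} to replace the resulting function by $0$ off $[c,d]$. We obtain an interpolant $v_N\in\CC$ of $u$ with
\[
2\EE(v_N)=\mu_{v_N}([c,d])\le D(u)+1/N .
\]
By (F2), $u\in\FF$ and $2\EE(u)\le D(u)$. This proves \eqref{CORE}.

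Thus the given form and the form \eqref{REP} built from $\{(I_n,\s_n)\}$ have the same space $\CC$ and agree on it. The first is regular by assumption. The second is regular by the sufficiency, which is proved next and does not use the above. Each is the closure of its restriction to $\CC$, so they coincide. \qed

\subsubsection{Proof of sufficiency}

Let $(\EE,\FF)$ be given by \eqref{REP}, its elements being taken continuous on each $I_n$. It is Markovian by the chain rule, and strongly local because derivatives vanish where a function is constant.

It is also closed. If $(u_j)$ is $\EE_1$-Cauchy, it has a limit $u$ in $L^2(I,m)$, and its derivatives have a limit $(g_n)$ in $\bigoplus_nL^2(I_n,d\s_n)$. A subsequence converges $m$-a.e., hence at some point of each $I_n$. By \eqref{CS} it converges uniformly on every part of $I_n$ where $\s_n$ is bounded. So $u|_{I_n}\ll\s_n$ with derivative $g_n$, condition \eqref{BC} passes to the limit, and $u_j\to u$ in $\FF$.

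Regularity, and with it the density of $\FF$ in $L^2(I,m)$, will come from the next lemma. For $x<y$ in $I$ put
\[
\rho(x,y):=\begin{cases}\s_n(y)-\s_n(x)&\text{if $x,y\in I_n$ for some $n$},\\ \infty&\text{otherwise}.\end{cases}
\]
A \emph{ramp} over $[x,y]$ is a continuous $h:I\to[0,1]$ with $h(t)=0$ for $t\le x$ and $h(t)=1$ for $t\ge y$.

\begin{lemma}\label{ramp}
The infimum of $D(h)$ over all ramps $h$ over $[x,y]$ is $1/\rho(x,y)$.
\end{lemma}

\begin{proof}
Put $F_n:=I_n\cap[x,y]$. For $x'<y'$ in $F_n$, the ramp over $[x',y']$ that is affine in $\s_n$ there is also a ramp over $[x,y]$, and it has $D(h)=1/(\s_n(y')-\s_n(x'))$. Together with \eqref{CS}, this proves the lemma if some $F_n$ equals $[x,y]$, or if some $\s_n$ is unbounded on $F_n$.

In the remaining case the $F_n$ are disjoint proper subsets of $[x,y]$, and they are closed by adaptedness. Let $U_n$ be the interior of $F_n$ relative to $[x,y]$, and let $K$ be the compact set $[x,y]\setminus\bigcup_nU_n$. By connectedness, any subinterval of $[x,y]$ that misses $K$ lies in a single $U_n$. In particular $K\ne\emptyset$.

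Suppose $p$ is an isolated point of $K$. Then each of the one or two sides of a small punctured neighbourhood of $p$ in $[x,y]$ lies in some $F_n$. Being closed, these sets contain $p$, so they are the same set. Hence $p\in U_n$, a contradiction.

So $K$ is a nonempty perfect set, and it carries an atomless probability measure $\nu$. Since $K\cap I_n$ has at most two points, $\nu(I_n)=0$. Thus $h(t):=\nu((-\infty,t])$ is a ramp over $[x,y]$ that is constant on every $I_n$, and $D(h)=0$.
\end{proof}

\noindent\textbf{Step 1:} $\CC$ is dense in $C_c(I)$ and in $L^2(I,m)$.

Let $u\in C_c(I)$, and partition a compact interval containing its support. Choose ramps $h_i$ over the cells with $D(h_i)<\infty$. Then $u(x_0)+\sum_i(u(x_i)-u(x_{i-1}))h_i$ is an interpolant of $u$, and it lies in $\CC$ by \eqref{CORE}. Let the mesh tend to zero.

\medskip
\noindent\textbf{Step 2:} If $u\in\FF$ vanishes off one interval $I_n=\langle a,b\rangle$, then $u$ lies in the $\EE_1$-closure of $\CC$.

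By dominated convergence, $(-1/\varepsilon)\vee u_\varepsilon\wedge(1/\varepsilon)\to u$ in $\FF$ as $\varepsilon\downarrow0$. In view of \eqref{BC}, we may therefore assume that $u$ is bounded and vanishes near each endpoint $p\notin I_n$ with $|\s_n(p)|<\infty$. Continuity or compactness of the support can then fail at $b$ in only two cases.

\begin{itemize}
\item[(1)] $b\notin I_n$ and $\s_n(b)=\infty$. Take $e_{I_n}<x<y<b$ and the ramp $h$ over $[x,y]$ that is affine in $\s_n$. Subtract $g:=uh$ from $u$, so that the result vanishes after $y$. We have
\[
\EE_1(g,g)\le\int_x^b\Big(\frac{du}{d\s_n}\Big)^2d\s_n+\frac{\|u\|_\infty^2}{\s_n(y)-\s_n(x)}+\int_{(x,b)}u^2dm .
\]
This is arbitrarily small if first $x$ and then $y$ is chosen close to $b$.

\item[(2)] $b\in I_n$ and $b<r$. Take $y\in(b,r)$ and a ramp $h$ over $[b,y]$ with $D(h)<\infty$. Add $g:=u(b)(1-h)1_{(b,\infty)}$ to $u$, so that the result is continuous at $b$ and vanishes after $y$. Since $1_{(b,\infty)}$ is constant on every $I_j$, we have $g\in\FF$ and
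\[
\EE_1(g,g)\le u(b)^2\big(D(h)+m((b,y))\big).
\]
As $\rho(b,y)=\infty$, this is arbitrarily small if $y$ is close to $b$ and $h$ is then chosen by Lemma~\ref{ramp}.
\end{itemize}

Treating $a$ in the same way, we obtain elements of $\CC$ arbitrarily close to $u$.

\medskip
\noindent\textbf{Step 3:} $\CC$ is dense in $\FF$.

Let $w\in\FF$ be $\EE_1$-orthogonal to $\CC$. Step 2 applies to $w1_{I_n}\in\FF$, so
\[
0=\EE_1(w,w1_{I_n})=\EE_1(w1_{I_n},w1_{I_n}).
\]
Thus $w$ vanishes on every $I_n$, and $\EE(w,\cdot)=0$. Consequently $w$ is orthogonal to $\CC$ in $L^2(I,m)$, and $w=0$ by Step 1. \qed

\subsection{Uniqueness of the effective intervals}\label{unique}

Let $(\EE,\FF)$ be represented as in \eqref{REP} by any family $\{(I_n,\s_n)\}$. We claim that
\[
\rho=R .
\]
The Leibniz rule in the formula of (F3) gives $\mu_u=\sum_n1_{I_n}(du/d\s_n)^2d\s_n$ for $u\in\CC$. Hence $1/R\ge1/\rho$ by \eqref{CS}. Now let $h$ be a ramp over $[x,y]$ with $D(h)<\infty$, and let $\phi$ be a cut-off equal to $1$ near $[x,y]$. Then $\phi h\in\CC$ is admissible in \eqref{RES}, and $\mu_{\phi h}([x,y])=D(h)$. So $1/R\le1/\rho$ by Lemma~\ref{ramp}.

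The function $R$ depends only on the form, while $\rho$ determines the intervals and their scale functions. This completes the proof of Theorem~\ref{THM}. \qed

\begin{example}
The series law concerns finitely many pieces only. As in \cite[Example~3.8]{LY19}, let the $I_n$ be the closures of the gaps of the Cantor set in $I=[0,1]$, each with $d\s_n=dx$. Their resistances add up to $1$. Yet $R(0,1)=\infty$, because the Cantor function is a ramp with no energy. This is the last case in the proof of Lemma~\ref{ramp}.
\end{example}

\section{Killing inside}\label{kill}

The representation of local forms \cite[Theorem~4.1]{LY19} follows by adding the killing measure to $m$.

\begin{corollary}
A form $(\EE,\FF)$ is a regular and local Dirichlet form on $L^2(I,m)$ if and only if
\begin{equation}\label{KILL}
\FF=\FF^0\cap L^2(I,k),\qquad\EE(u,v)=\EE^0(u,v)+\int_Iuv\,dk,
\end{equation}
where $(\EE^0,\FF^0)$ is of the form \eqref{REP} and $k$ is a Radon measure on $I$ with $k\ll m$ on $I\setminus\bigcup_nI_n$. The measure $k$ and, up to order, the family $\{(I_n,\s_n)\}$ are unique.
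\end{corollary}

\begin{proof}
Given $\{(I_n,\s_n)\}$ and any Radon measure $k$, let $(\EE^*,\FF^*)$ be the form \eqref{REP} on $L^2(I,m+k)$. Its elements are continuous on each $I_n$ and are arbitrary square integrable functions elsewhere. So the natural map $\iota:L^2(I,m+k)\to L^2(I,m)$ is injective on $\FF^*$ exactly when $k\ll m$ off $\bigcup_nI_n$. In that case, since \eqref{BC} does not involve the measure, $\iota$ is an isometry from $(\FF^*,\EE_1^*)$ onto the space $(\FF,\EE_1)$ of \eqref{KILL}. By Theorem~\ref{THM}, the form \eqref{KILL} is then closed and regular. It is plainly Markovian and local.

Conversely, let $(\EE,\FF)$ be a regular and local Dirichlet form. By the Beurling--Deny formula \cite[Theorem~3.2.1]{FOT11}, there is a unique decomposition
\[
\EE(u,v)=\EE^{(c)}(u,v)+\int_Iuv\,dk,\qquad u,v\in\CC,
\]
where $k$ is a Radon measure and $\EE^{(c)}$ is a strongly local Markovian form on $\CC$. We have $\EE^{(c)}(u)+\int u^2d(m+k)=\EE_1(u,u)$. Hence $(\EE^{(c)},\CC)$ is closable on $L^2(I,m+k)$, and $\iota$ maps the domain of its closure isometrically onto $\FF$.

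The closure of a Markovian form is Markovian \cite[Theorem~3.1.1]{FOT11}. So this closure is a regular Dirichlet form whose domain meets $C_c(I)$ exactly in $\CC$. Since \S\ref{nec} uses strong locality only on $\CC$, the closure is some $(\EE^*,\FF^*)$. As $\iota$ is injective on it, the first paragraph gives \eqref{KILL}. Uniqueness follows from that of the decomposition and from \S\ref{unique}.
\end{proof}

\end{document}
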